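\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Diffeomorphic approximation and extraction of Z-sets]{Approximation of homeomorphisms by diffeomorphisms and extraction of Z-sets in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an infinite-dimensional separable Banach space with a $C^k$ bump function. We prove that every homeomorphism between open subsets of $E$ can be finely approximated by $C^k$ diffeomorphisms. We also prove that the closed sets which can be extracted by $C^k$ diffeomorphisms arbitrarily close to the identity are exactly the Z-sets. Conversely, each of these properties forces $E$ to have a $C^k$ bump. In particular, every homeomorphism between separable Hilbert manifolds is a limit of $C^\infty$ diffeomorphisms. The main tool is a smooth $\alpha$-approximation theorem, which also shows that homotopy equivalent open subsets of $E$ are diffeomorphic. No Schauder basis or smooth norm is needed.
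\end{abstract}

\maketitle

\section{Introduction and main results}

We shall establish the theorem below. Banach spaces are real, and $k\in\{1,2,\dots,\infty\}$. A relatively closed subset $X$ of an open set $V$ is a \emph{Z-set in $V$} if every continuous map from a compact metric space into $V$ is a uniform limit of continuous maps into $V\setminus X$.

\begin{thm}\label{main}
For an infinite-dimensional separable Banach space $E$ the following are equivalent.
\begin{enumerate}
\item $E$ has a $C^k$ bump, that is, a nonzero real $C^k$ function with bounded support.
\item For every homeomorphism $f:U\to V$ between open subsets of $E$ and every continuous $\varepsilon:U\to(0,\infty)$ there is a $C^k$ diffeomorphism $h$ of $U$ onto $V$ with $\|h(x)-f(x)\|<\varepsilon(x)$ for all $x\in U$.
\item For every Z-set $X$ in an open set $V\subset E$, every open $O$ with $X\subset O\subset V$ and every continuous $\varepsilon:V\to(0,\infty)$ there is a $C^k$ diffeomorphism $h$ of $V\setminus X$ onto $V$ which is the identity on $V\setminus O$ and satisfies $\|h(x)-x\|<\varepsilon(x)$ for all $x\in V\setminus X$.
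\end{enumerate}
\end{thm}

Condition (1) holds with $k=\infty$ for $\ell_2$ and $c_0$, and with $k=1$ for every space with separable dual. It follows that \emph{every homeomorphism between separable $C^\infty$ Hilbert manifolds can be approximated by $C^\infty$ diffeomorphisms} (Corollary \ref{manifolds}).

Theorem \ref{main} will be deduced from two more precise statements. A \emph{track} of a homotopy $H$ is a set of the form $H([0,1]\times\{x\})$.

\begin{thm}\label{alpha}
Let $E$ be an infinite-dimensional separable Banach space with a $C^k$ bump, let $U,V\subset E$ be open, and let $\rho$ be a continuous pseudometric on $V$. Let $f:U\to V$ and $g:V\to U$ be continuous. Suppose that there are a homotopy $F$ in $U$ from the identity to $g\circ f$ and a homotopy $G$ in $V$ from the identity to $f\circ g$, such that all tracks of $f\circ F$ and of $G$ have $\rho$-diameter at most $1$. Then there is a $C^k$ diffeomorphism $h$ of $U$ onto $V$ with
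$$\rho(h(x),f(x))\le 40\qquad\text{for all }x\in U.$$
\end{thm}

\begin{thm}\label{extraction}
Let $E$ be an infinite-dimensional separable Banach space with a $C^k$ bump, and let $X$ be a relatively closed subset of an open set $V\subset E$. The following are equivalent.
\begin{enumerate}
\item $X$ is a Z-set in $V$.
\item For every open $O$ with $X\subset O\subset V$ and every open cover $\G$ of $V$ there is a $C^k$ diffeomorphism $h$ of $V\setminus X$ onto $V$ which is the identity on $V\setminus O$ and is limited by $\G$.
\end{enumerate}
\end{thm}

Our motivation comes from the Morse--Sard theorem, which fails on $\ell_2$ \cite{Ku}. As a substitute, Azagra and Cepedello \cite{AC}, Azagra, Dobrowolski and Garc\'ia-Bravo \cite{ADG}, and Garc\'ia-Bravo \cite{GB} approximate a given map by maps without critical points. Their method is to make the critical set thin and then to remove it by a diffeomorphism close to the identity. One therefore wants to know which sets can be removed and, more generally, when a diffeomorphism can be found near a prescribed map.

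Bessaga \cite{Be} removed points from Hilbert space, and West \cite{We} removed closed locally compact sets from Hilbert manifolds. Extensions to Banach spaces were given in \cite{Re,Do,AD}, among other papers. The result closest to Theorem \ref{extraction} is \cite[Theorem 1.4]{ADG}, on which \cite{GB} relies. Under smoothness assumptions on a splitting $E=E_1\oplus E_2$ with $\dim E_2=\infty$, it extracts closed sets that lie locally in graphs of continuous maps from $E_1$ to $E_2$. For homeomorphisms, the complete answer is due to Anderson, Henderson and West \cite{AHW}: the closed sets that can be removed in this way are the Z-sets. Theorem \ref{extraction} shows that in separable spaces the smooth answer is the same.

As for the more general question, homotopy equivalent separable Hilbert manifolds are diffeomorphic, by the work of Burghelea and Kuiper \cite{BK}, Moulis \cite{Mo}, and Eells and Elworthy \cite{EE}. See \cite{El} for extensions to Banach spaces with a Schauder basis. As is pointed out in \cite{ADG}, these theorems do not control how far points are moved. Burghelea and Henderson \cite{BH} proved that a homeomorphism between such manifolds is \emph{isotopic} to a diffeomorphism. Whether it can be \emph{approximated} by diffeomorphisms is an old question of infinite-dimensional topology (cf.\ the problem list \cite{Ge}). We know of no earlier answer, even for homeomorphisms of $\ell_2$. Theorem \ref{alpha} is a smooth counterpart of Ferry's $\alpha$-approximation theorem for $\ell_2$-manifolds \cite{Fe}. The proofs of Theorems \ref{main}--\ref{extraction} use none of these results.

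The construction has three steps.
\begin{itemize}
\item {\bf Step 1}: A finite union of balls is compressed into an arbitrary neighbourhood of a finite-dimensional compact set, by a flow which keeps each ball inside itself.
\item {\bf Step 2}: On such a compact set, any continuous map is approximated by a shear of $E$. This is the only step that needs $\dim E=\infty$.
\item {\bf Step 3}: The diffeomorphism is extended back and forth between the two open sets. The set compressed at each stage contains all points moved earlier on that side. A point is therefore moved only a bounded number of times before its image is decided, and errors do not accumulate.
\end{itemize}
The exhaustion by neighbourhoods of finite-dimensional sets goes back to \cite{BK,EE}. The back-and-forth scheme is in the tradition of Mazur \cite{Ma} and of Connell's use of engulfing \cite{Co}, and the shears are a variant of Klee's trick \cite{Kl}.

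\medskip

We end the introduction with some conventions. Unless otherwise stated, $E$ is infinite-dimensional and separable and has a $C^k$ bump, and \emph{diffeomorphism} means $C^k$ diffeomorphism. We write $I$ for the identity, $B(x,r)$ for open balls, and we denote composition by juxtaposition. A set is \emph{finite-dimensional} if it lies in a finite-dimensional subspace.

By \cite{BF}, each finite open cover $\{O_i\}$ of $E$ has a $C^k$ partition of unity $\{\lambda_i\}$ with $\supp\lambda_i\subset O_i$. Recall also that a bounded $C^k$ vector field on $E$, possibly depending on $t\in[0,1]$, is complete, and that its evolution maps are diffeomorphisms of $E$.

Let $\G$ be an open cover of $V$. Two maps into $V$ are \emph{$\G$-close} if at each point their values lie in a common member of $\G$. A map is \emph{limited by $\G$} if it is $\G$-close to the inclusion. Given a locally finite continuous partition of unity $\{\mu_i\}$ subordinate to $\G$, put
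\begin{equation}\label{rho}
\rho_\G(x,y)=50\sum_i|\mu_i(x)-\mu_i(y)|.
\end{equation}
This is a continuous pseudometric on $V$. If $\rho_\G(x,y)<100$, then $x$ and $y$ lie in a common member of $\G$.

\section{Compressing clusters and moving compact sets}

\begin{definition}
Let $U\subset E$ be an open set endowed with a continuous pseudometric $d$. A closed ball $C$ of $E$, of positive radius, is \emph{small in $U$} if some concentric closed ball $C^+$ of larger radius lies in $U$ and has $d$-diameter at most $1$. Decreasing its radius, we always take $C^+$ small in $U$ as well.

A \emph{cluster in $U$} is a finite, possibly empty, union $T$ of balls that are small in $U$. The balls are regarded as part of the data. Replacing each ball $C$ by $C^+$ gives a cluster $T^+$ which contains $T$ in its interior. A \emph{cutoff} for $T$ is a $C^k$ function $\chi:E\to[0,1]$ equal to $1$ on $T$ and to $0$ outside $T^+$.

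We denote by $\D(U)$ the group of diffeomorphisms of $E$ that equal the identity outside some cluster in $U$. Such a map $\Phi$ \emph{moves points at most $r$} if $d(\Phi(x),x)\le r$ for all $x\in U$.
\end{definition}

Clusters are closed and bounded in $E$, and they have cutoffs. Each point of $U$ is the centre of a small ball. Hence every compact subset of $U$ lies in the interior of a cluster, and $U$ is covered by the interiors of a sequence of small balls. An open set $N\subset U$ is given the restriction of $d$, so clusters in $N$ are clusters in $U$. We shall often use the fact that a bijection which is the identity outside a set maps that set onto itself. In particular, the elements of $\D(U)$ preserve $U$.

\begin{lem}\label{compress}
Let $\mathcal C$ be a finite family of closed balls. There exist a finite-dimensional compact set $P$ and a $C^k$ map $\pi:E\to P$ with the following property. Let $\chi:E\to[0,1]$ be $C^k$ with bounded support, let $\Psi^\chi_t$ be the flow of the vector field $x\mapsto\chi(x)(\pi(x)-x)$, and let $C\in\mathcal C$. Then:
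\begin{enumerate}
\item $\Psi^\chi_t(C)\subset C$ for all $t\ge0$;
\item if $\chi=1$ on $C$ and $W$ is a neighbourhood of $P\cap C$, then $\Psi^\chi_t(C)\subset W$ for all large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For each subfamily $\sigma\subset\mathcal C$ with nonempty intersection, choose a point $p_\sigma$ in that intersection. We include $\sigma=\emptyset$, whose intersection is $E$. Put $O_\sigma=E\setminus\bigcup(\mathcal C\setminus\sigma)$. These open sets cover $E$, since $x\in O_\sigma$ for $\sigma=\{C\in\mathcal C:x\in C\}$. Take a $C^k$ partition of unity with $\supp\lambda_\sigma\subset O_\sigma$, and define
$$\pi=\sum_\sigma\lambda_\sigma p_\sigma,\qquad P=\operatorname{conv}\{p_\sigma\}.$$
Fix $C\in\mathcal C$. The closed sets $\supp\lambda_\sigma$ with $C\notin\sigma$ miss $C$. Hence $\pi$ maps an open neighbourhood $N_C$ of $C$ into the compact convex set $P\cap C$.

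The vector field is bounded, so it is complete. Suppose that a trajectory $x(s)$ stays in $N_C$ for $a\le s\le b$, and put $\tau(s)=\int_a^s\chi(x(u))\,du$. Variation of constants gives
\begin{equation}\label{voc}
x(b)=e^{-\tau(b)}x(a)+\int_a^b e^{\tau(s)-\tau(b)}\tau'(s)\,\pi(x(s))\,ds
=e^{-\tau(b)}x(a)+(1-e^{-\tau(b)})\,q
\end{equation}
for some $q\in P\cap C$. Thus a trajectory which is in $C$ at some time remains in $C$ for a while. Since $C$ is closed, it remains there forever, which proves (1).

If $\chi=1$ on $C$, then \eqref{voc} gives $\dist(\Psi_t^\chi(x),P\cap C)\le e^{-t}\operatorname{diam}C$ for $x\in C$ and $t\ge 0$. As $P\cap C$ is compact, (2) follows.
\end{proof}

\begin{rem}\label{usecompress}
Let $T$ be a cluster in $U$ with cutoff $\chi$, and suppose that $\mathcal C$ contains the balls of $T$ and $T^+$. For $t\ge0$, the map $\Psi_t^\chi$ is the identity outside $T^+$ and sends each ball of $T^+$ into itself. So it belongs to $\D(U)$ and moves points at most $1$. Note also that if $\chi=\tilde\chi=1$ on a ball $C\in\mathcal C$, then $\Psi_t^\chi=\Psi_t^{\tilde\chi}$ on $C$ for $t\ge0$, by (1) and uniqueness of solutions.
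\end{rem}

Call a diffeomorphism $L$ of $E$ \emph{flat} if $L-I$ has finite-dimensional range. Flat diffeomorphisms form a group, and they take finite-dimensional sets to finite-dimensional sets.

\begin{lem}\label{shear}
Let $K_0\subset K$ be finite-dimensional compact sets, let $H:[0,1]\times K\to E$ be continuous with $H(0,x)=x$, and let $\eta>0$. There are diffeomorphisms $S$ and $\Xi$ of $E$ such that:
\begin{enumerate}
\item $S$ is flat and $\|S(x)-H(1,x)\|<\eta$ for $x\in K$;
\item $\Xi=S$ on a neighbourhood of $K_0$;
\item if $\Xi(y)\ne y$, there is $x_0\in K_0$ such that both $y$ and $\Xi(y)$ are at distance less than $\eta$ from the track $H([0,1]\times\{x_0\})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_0$ be a finite-dimensional subspace containing $K$. Approximate $H(t,x)-x$ by means of a smooth partition of unity on $\R\times E_0$, and subtract the value at $t=0$. We obtain vectors $v_1,\dots,v_m\in E$ and functions $a_i\in C^\infty(\R\times E_0)$ such that $w(t,x)=\sum_i a_i(t,x)v_i$ satisfies
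\begin{equation}\label{w}
w(0,\cdot)=0,\qquad \|x+w(t,x)-H(t,x)\|<\eta/3\quad\text{on }[0,1]\times K.
\end{equation}
By compactness, \eqref{w} survives small perturbations of the $v_i$. Since $\dim E=\infty$, we may therefore assume that $v_1,\dots,v_m$ are linearly independent modulo $E_0$. By the Hahn--Banach theorem there is a bounded projection $p$ of $E$ onto $E_0$ with $pv_i=0$ for all $i$. Define
$$S_t(y)=y+w(t,py).$$
Then $pS_t=p$, so $S_t$ is a flat diffeomorphism with inverse $y\mapsto y-w(t,py)$. The map $S=S_1$ satisfies (1).

Choose $0<\delta<\eta/3$ such that $\|S_t(x)-S_t(x_0)\|<\eta/3$ whenever $t\in[0,1]$, $x_0\in K_0$, $x\in E_0$ and $\|x-x_0\|<\delta$. Take a smooth $\alpha:E_0\to[0,1]$ which equals $1$ near $K_0$ and vanishes outside the open $\delta$-neighbourhood of $K_0$. Take a $C^k$ function $\beta:E\to[0,1]$ which equals $1$ near $0$ and vanishes outside $B(0,\delta)$. The vector field
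$$Y(t,y)=\alpha(py)\,\beta\bigl(y-S_t(py)\bigr)\,\partial_t w(t,py)$$
is $C^k$ and bounded on $[0,1]\times E$. Let $\Xi_t$ be its evolution from $\Xi_0=I$, and put $\Xi=\Xi_1$.

We have $S_t(y)-S_t(py)=y-py$. Hence $t\mapsto S_t(y)$ is a trajectory of $Y$ whenever $\alpha(py)=\beta(y-py)=1$. This holds for $y$ near $K_0$, which proves (2).

Suppose that $\Xi(y)\ne y$. Then $J=\{t\in[0,1]:Y(t,\Xi_t(y))\ne0\}$ is nonempty. Since $pY=0$, the point $x=p\Xi_t(y)$ does not depend on $t$. As $\alpha(x)\neq0$, there is $x_0\in K_0$ with $\|x-x_0\|<\delta$. For $t\in\overline J$ we have $\|\Xi_t(y)-S_t(x)\|\le\delta$, and so $\|\Xi_t(y)-H(t,x_0)\|<\eta$. Finally, $\Xi_t(y)=y$ for $t=\inf J$, and $\Xi_t(y)=\Xi(y)$ for $t=\sup J$. This proves (3).
\end{proof}

\begin{rem}\label{useshear}
Suppose that the tracks of the points of $K_0$ lie in an open set $V$ with a continuous pseudometric $d$, and have $d$-diameter at most $r$. Their union $\Gamma$ is compact. For small $\eta$, the $\eta$-neighbourhood of $\Gamma$ lies in a cluster in $V$, and $d(z,z')\le1/2$ whenever $z\in\Gamma$ and $\|z'-z\|<\eta$. By (3), $\Xi$ then belongs to $\D(V)$ and moves points at most $r+1$.
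\end{rem}

\section{Z-sets and the strong $C^k$ extraction property}

In this section we prove Theorem \ref{extraction}. We first push a compact set off a Z-set.

\begin{lem}\label{push}
Let $X$ be a Z-set in an open set $V$ with a continuous pseudometric $d$. Let $K\subset V$ be a finite-dimensional compact set, and let $W$ be open with $X\subset W\subset V$. There is $\Xi\in\D(V)$ which is the identity outside $W$, moves points at most $1$, and satisfies $\Xi(K)\subset V\setminus X$.
\end{lem}

\begin{proof}
Put $U=V\setminus X$. Let $K_0\subset K\cap W$ be a compact neighbourhood of $K\cap X$ in $K$. The closure of $K\setminus K_0$ is a compact subset of $U$. Choose $\delta>0$ so small that:
\begin{itemize}
\item the $2\delta$-neighbourhood of $K_0$ lies in $W$ and in a cluster in $V$;
\item the balls $B(x,2\delta)$, $x\in K_0$, have $d$-diameter at most $1$;
\item the $4\delta$-neighbourhood of $K\setminus K_0$ lies in $U$.
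\end{itemize}
Since $X$ is a Z-set, there is a continuous $u:K_0\to U$ with $\|u(x)-x\|<\delta$. Apply Lemma \ref{shear} with both compact sets equal to $K_0$, with $H(t,x)=x+t(u(x)-x)$, and with $\eta<\min\{\delta,\dist(u(K_0),E\setminus U)\}$.

By (1) and (2) of that lemma, $\Xi(K_0)\subset U$. By (3), if $\Xi(y)\neq y$, then $y$ and $\Xi(y)$ lie in one ball $B(x,2\delta)$ with $x\in K_0$. The choice of $\delta$ now gives $\Xi(K\setminus K_0)\subset U$ and the other assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extraction}]
Assume (2), and let $u$ be a continuous map into $V$. If the members of $\G$ have diameter less than $\varepsilon$, then $h^{-1}u$ misses $X$ and is within $\varepsilon$ of $u$. So (1) holds.

Now assume (1), with $X\ne\emptyset$, and put $U=V\setminus X$. Refining $\G$, we may suppose that each of its members lies in $O$ or in $U$. Give $V$ and $U$ the pseudometric $d=\rho_\G$ of \eqref{rho}. Then
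$$V\setminus O\subset A:=\{x\in V:d(x,X)>2\}.$$
Let $(B_n)_{n\ge0}$ be small balls in $U$ whose interiors cover $U$, and let $(B'_n)_{n\ge0}$ be small balls in $V$ whose interiors cover $V$.

We shall construct $\Phi_n\in\D(U)$ and $\Lambda_n\in\D(V)$, with $\Phi_0=\Lambda_0=I$, and increasing sequences of clusters $Q_n$ in $U$ and $T_n$ in $V$. With $h_n=\Lambda_n^{-1}\Phi_n$, they will satisfy:
\begin{enumerate}
\item[(a)] $B_n\subset Q_n$, $B'_n\subset T_n$, $\Phi_n=I$ outside $Q_n$, and $\Lambda_n=I$ outside $T_n$;
\item[(b)] $\Phi_{n+1}\Phi_n^{-1}$ moves points at most $1$, and $\Lambda_{n+1}\Lambda_n^{-1}$ moves points at most $2$;
\item[(c)] $h_{n+1}=h_n$ on $Q_n\cup A$;
\item[(d)] $\Lambda_{n+1}(T_n)\subset Q_{n+1}$.
\end{enumerate}

Put $Q_{-1}=T_{-1}=\emptyset$. Suppose that $\Phi_n,\Lambda_n,Q_{n-1},T_{n-1}$ are defined, and that $\Lambda_n(T_{n-1})$ lies in a cluster in $U$. Choose a cluster $Q_n$ in $U$ which contains $Q_{n-1}\cup B_n\cup\Lambda_n(T_{n-1})$ and outside which $\Phi_n=I$. Choose a cluster $R$ in $V$ which contains $T_{n-1}\cup B'_n$ and outside which $\Lambda_n=I$. Put $T_n=Q_n\cup R$.

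If a ball of $R^+$ misses $X$, the corresponding ball of $R$ is small in $U$, and we transfer it from $R$ to $Q_n$. This does not change $T_n$. We may thus assume that $d(\cdot,X)\le1$ on $R^+$.

Take $Q_n^+$ in $U$, and apply Lemma \ref{compress} to the balls of $Q_n,Q_n^+,R,R^+$. Let $\tilde\chi$ and $\chi_0$ be cutoffs for $Q_n$ and $R$. Then $\chi=1-(1-\tilde\chi)(1-\chi_0)$ is a cutoff for $T_n$, with $T_n^+=Q_n^+\cup R^+$. For $t\ge0$, the maps
$$\tilde\Psi_t=\Psi_t^{\tilde\chi}\in\D(U),\qquad \Psi_t=\Psi_t^\chi\in\D(V)$$
move points at most $1$ and agree on $Q_n$, by Remark \ref{usecompress}. They also agree on $A$. Indeed, the forward $\tilde\Psi$-trajectory of a point of $A$ stays in $\{d(\cdot,X)>1\}$, where $\chi=\tilde\chi$. Moreover, they map $Q_n\cup A$ into the complement of
$$W=\{x\in V:d(x,X)<1\}\setminus Q_n,$$
which is an open neighbourhood of $X$.

Let $\Xi$ be given by Lemma \ref{push} for this $W$ and $K=P\cap T_n$. Then
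\begin{equation}\label{agree}
\Xi\Psi_t=\tilde\Psi_t\quad\text{on }Q_n\cup A,\qquad t\ge0.
\end{equation}
The compact set $\Xi(K)$ lies in the interior of a cluster in $U$. By Lemma \ref{compress}(2), we can fix $t\geq 0$ so large that $\Xi\Psi_t(T_n)$ lies in this cluster. Define
$$\Phi_{n+1}=\tilde\Psi_t\Phi_n,\qquad \Lambda_{n+1}=\Xi\Psi_t\Lambda_n.$$
Property (b) is clear. Property (c) follows from \eqref{agree}, since $\Phi_n$ preserves $Q_n\cup A$. Finally, $\Lambda_{n+1}(T_n)=\Xi\Psi_t(T_n)$ lies in a cluster in $U$. So the induction continues, and the choice of $Q_{n+1}$ gives (d).

By (c) we can define $h:U\to V$ by $h=h_n$ on $Q_n$. It is injective and equals the identity on $A$. It is a local diffeomorphism, because the interiors of the $Q_n$ cover $U$. By (a) and (d), $h_{n+1}^{-1}(T_n)\subset Q_{n+1}$, that is,
\begin{equation}\label{onto}
T_n\subset h(Q_{n+1}).
\end{equation}
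Hence $h$ is onto $V$.

It remains to estimate $d(h(x),x)$. On $Q_0$ we have $h=I$. Let $x\in Q_{n+1}\setminus Q_n$ and $y=h(x)$, so that $\Phi_{n+1}(x)=\Lambda_{n+1}(y)$. Since $\Phi_n(x)=x$, (b) gives $d(\Phi_{n+1}(x),x)\le1$. If $n\geq1$, then $y\notin T_{n-1}$ by \eqref{onto} and injectivity, so $\Lambda_{n-1}(y)=y$. Hence (b) gives $d(\Lambda_{n+1}(y),y)\le4$. This bound also holds for $n=0$, because $\Lambda_0=I$. Therefore $d(h(x),x)\le5$, and $h$ is limited by $\G$.
\end{proof}

\begin{rem}
Let $X$ be a Z-set in $V$, let $Y\subset X$ be closed in $V$, and let $O\subset V$ be any open set. Then $Y\cap O$ is a Z-set in $V\setminus(Y\setminus O)$. Theorem \ref{extraction} gives a diffeomorphism of $V\setminus Y$ onto $V\setminus(Y\setminus O)$ which is the identity off $O$ and is as close to the identity as we wish. Thus the sets with the $\varepsilon$-strong $C^k$ extraction property with respect to $V$, in the sense of \cite{GB}, are precisely the Z-sets in $V$.

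For example, a closed subspace of infinite codimension is a Z-set, whether or not it is complemented. Indeed, a compact set has nowhere dense image in the quotient, so a small translate of it misses the subspace. The positive cone of $\ell_2$ is also a Z-set, as the maps $x\mapsto(x_1,\dots,x_n,-1/n,0,\dots)$ show. Near each of its points this cone contains pairs of points differing in any prescribed direction. So it is not locally contained in any of the graphs considered in \cite{ADG}.
\end{rem}

\section{Extending partial diffeomorphisms with control}

Throughout this section $U,V,f,g,\rho$ are as in Theorem \ref{alpha}. Give $V$ the pseudometric $d_V=\rho$, and give $U$ the pseudometric $d_U(x,x')=\rho(f(x),f(x'))$.

For two maps $u,v$ into $U$, write $u\simeq_r v$ if they are joined by a homotopy in $U$ whose tracks have $d_U$-diameter at most $r$. We use the same notation for maps into $V$. The hypotheses imply
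\begin{equation}\label{sym}
\begin{gathered}
gf\simeq_1 I\ \text{ in }U,\qquad fg\simeq_1 I\ \text{ in }V,\\
d_V(f(x),f(x'))\le d_U(x,x')+2,\qquad d_U(g(y),g(y'))\le d_V(y,y')+2.
\end{gathered}
\end{equation}
In this section we use only \eqref{sym}, which is symmetric in $(U,f)$ and $(V,g)$.

\begin{definition}
A \emph{matching from $U$ to $V$} is a quadruple $(\Phi,\Lambda,L,Z)$, where $\Phi\in\D(U)$, $\Lambda\in\D(V)$, $L$ is a flat diffeomorphism and $Z\subset U$. With
$$h=\Lambda^{-1}L\Phi,\qquad Z'=h(Z),$$
it is required to satisfy the following two conditions.
\begin{enumerate}
\item[(M1)] There is an open set $N\subset U$ such that $\Phi(Z)$ lies in a cluster in $N$, $L(N)$ lies in a cluster in $V$, and $L|_N\simeq_4 f|_N$ in $V$.
\item[(M2)] $d_U(\Phi(x),x)\le17$ for $x\in U\setminus Z$, and $d_V(\Lambda(y),y)\le1$ for $y\in V\setminus Z'$.
\end{enumerate}
Matchings from $V$ to $U$ are defined by interchanging $(U,f)$ and $(V,g)$.
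\end{definition}

By (M1) we have $Z'\subset V$. The set $Z$ is the part of $U$ on which the final diffeomorphism has already been decided. Observe that (M2) imposes no bound on $Z$ or $Z'$.

\begin{proposition}\label{step}
Let $(\Phi,\Lambda,L,Z)$ be a matching from $U$ to $V$, and let $B$ be a small ball in $U$. There are $\Phi_1\in\D(U)$, $\Lambda_1\in\D(V)$, a flat diffeomorphism $L_1$ and a set $Z_1\subset U$ such that, with $h_1=\Lambda_1^{-1}L_1\Phi_1$ and $Z_1'=h_1(Z_1)$:
\begin{enumerate}
\item $Z\cup B\subset Z_1$, and $h_1=h$ on $Z$;
\item $(\Lambda_1,\Phi_1,L_1^{-1},Z_1')$ is a matching from $V$ to $U$;
\item $d_V(h_1(x),f(x))\le38$ for $x\in Z_1\setminus Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The compressions.} Let $N$ be as in (M1), and let $Q$ be a cluster in $N$ containing $\Phi(Z)$. Take $Q^+$ in $N$. Choose a cluster $T$ in $U$ whose balls include $B$ and those of $Q$, and outside which $\Phi=I$. Then $\Phi(T)=T$, and hence $Z\subset T$.

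Apply Lemma \ref{compress} to the balls of $Q,Q^+,T,T^+$, and put
$$K=P\cap T,\qquad K_0=P\cap Q.$$
Let $\Psi_t$ and $\tilde\Psi_t$, $t\ge0$, be the flows given by cutoffs for $T$ and for $Q$, respectively. By Remark \ref{usecompress}, they belong to $\D(U)$, move points at most $1$, and agree on $Q$.

The map $\Theta_t=L\tilde\Psi_tL^{-1}$ is the identity outside $L(Q^+)\subset L(N)$, so $\Theta_t\in\D(V)$. If $x\in Q^+$, then $x'=\tilde\Psi_t(x)\in Q^+$ and $d_U(x,x')\le1$. By (M1) and \eqref{sym},
$$d_V(L(x),L(x'))\le4+d_V(f(x),f(x'))+4\le11.$$
Thus $\Theta_t$ moves points at most $11$.

\smallskip
\emph{The new flat map.} The set $L(K)$ is compact and finite-dimensional. There is a continuous $H:[0,1]\times L(K)\to E$ with
$$H(0,L(x))=L(x),\qquad H(1,L(x))=f(x)\qquad(x\in K),$$
such that, for $x\in K_0$, the path $H(\cdot,L(x))$ is the path from $L(x)$ to $f(x)$ provided by (M1). Indeed, these conditions define a continuous map on a closed subset of $[0,1]\times L(K)$, and Dugundji's theorem extends it.

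Apply Lemma \ref{shear} to $L(K_0)\subset L(K)$ and $H$. Take $\eta$ so small that Remark \ref{useshear} applies, and that each ball $B(z,\eta)$ with $z\in f(K)$ lies in $V$ and has $d_V$-diameter at most $1$. We obtain a flat $S$ and a map $\Xi\in\D(V)$ which moves points at most $5$ and equals $S$ near $L(K_0)$. Put $L_1=SL$. Then $\|L_1(x)-f(x)\|<\eta$ for $x\in K$.

Let $N_1$ be the set of points $x$ in the interior of $T^+$ for which $L_1(x)$ and $f(x)$ lie in a common ball $B(z,\eta)$ with $z\in f(K)$. It is an open neighbourhood of $K$, and the straight-line homotopy gives
\begin{equation}\label{close}
L_1|_{N_1}\simeq_1 f|_{N_1}\quad\text{in }V.
\end{equation}
On the open set $N'=L_1(N_1)\subset V$, it follows from \eqref{sym} and \eqref{close} that
$$L_1^{-1}\ \simeq_1\ gfL_1^{-1}\ \simeq_3\ gL_1L_1^{-1}=g\quad\text{in }U.$$
Hence
\begin{equation}\label{back}
L_1^{-1}|_{N'}\simeq_4 g|_{N'}\ \text{ in }U,\qquad L_1^{-1}(N')\subset T^+.
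\end{equation}

\smallskip
\emph{The choice of time.} Let $Q'$ be a cluster in $N'$ containing $L_1(K)$ in its interior. By Lemma \ref{compress}(2), we can fix $t\ge0$ so large that
\begin{equation}\label{time}
L_1\Psi_t(T)\subset Q',\qquad \Xi=S\ \text{ on }L\Psi_t(Q).
\end{equation}
Define
$$\Phi_1=\Psi_t\Phi,\qquad\Lambda_1=\Xi\Theta_t\Lambda,\qquad Z_1=T.$$

\smallskip
\emph{Proof of (1).} We already know that $Z\cup B\subset T$. If $x\in Z$, then $\Phi(x)\in Q$, and \eqref{time} gives
$$\Lambda_1h(x)=\Xi\Theta_tL\Phi(x)=\Xi L\tilde\Psi_t\Phi(x)=\Xi L\Psi_t\Phi(x)=SL\Psi_t\Phi(x)=L_1\Phi_1(x).$$
So $h(x)=h_1(x)$. In particular $Z'\subset Z_1'$.

\smallskip
\emph{Proof of (2).} We have $\Lambda_1(Z_1')=L_1\Psi_t(T)\subset Q'$. This shows that $Z_1'\subset V$ and, together with \eqref{back}, gives (M1) for the open set $N'$.

If $x\in U\setminus Z_1$, then $\Phi(x)=x$, and so $d_U(\Phi_1(x),x)\le1$. Moreover,
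\begin{equation}\label{seventeen}
d_V(\Lambda_1(y),y)\le5+11+1=17\qquad\text{for }y\in V\setminus Z',
\end{equation}
and in particular for $y\in V\setminus Z_1'$. These two bounds are (M2), with the roles of $U$ and $V$ interchanged.

\smallskip
\emph{Proof of (3).} Let $x\in Z_1\setminus Z$, and put $y=h_1(x)$ and $x_1=\Phi_1(x)$. By (1) and the injectivity of $h_1$, we have $y\notin Z'$. Since $\Lambda_1(y)=L_1(x_1)$, \eqref{seventeen} gives $d_V(y,L_1(x_1))\le17$. By \eqref{time}, $x_1\in N_1$, so $d_V(L_1(x_1),f(x_1))\le1$. Finally, $d_U(x_1,x)\le1+17$ by (M2), whence $d_V(f(x_1),f(x))\le20$. Adding the three bounds gives (3).
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem \ref{alpha}]
We may assume that $U$ and $V$ are nonempty. Choose a sequence of small balls in $U$ whose interiors cover $U$, and a similar sequence for $V$. The quadruple $(I,I,I,\emptyset)$ is a matching from $U$ to $V$, with $N=\emptyset$. Starting from it, apply Proposition \ref{step} alternately from $U$ to $V$ and from $V$ to $U$, each time with the next ball of the corresponding sequence.

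We obtain diffeomorphisms $h_n$ of $E$ and increasing sets $Z_n\subset U$ and $Z_n'=h_n(Z_n)\subset V$, with $Z_0=\emptyset$ and $h_{n+1}=h_n$ on $Z_n$. (A step from $V$ to $U$ produces $h_{n+1}^{-1}$ and $Z'_{n+1}$.) The interiors of the $Z_n$ cover $U$, and the $Z_n'$ cover $V$. So the map $h$ which equals $h_n$ on $Z_n$ is a bijection of $U$ onto $V$. It agrees locally with some $h_n$, and is therefore a diffeomorphism.

Let $x\in Z_{n+1}\setminus Z_n$ and $y=h(x)$. If this step goes from $U$ to $V$, then $\rho(y,f(x))\le38$. If it goes from $V$ to $U$, then $\rho(f(x),fg(y))=d_U(x,g(y))\le38$, and so $\rho(y,f(x))\le39$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Cover $V$ by open sets $W$ such that $\operatorname{diam}W<\varepsilon(f^{-1}(y))$ for all $y\in W$, and call this cover $\G$. Apply Theorem \ref{alpha} with $\rho=\rho_\G$, $g=f^{-1}$ and constant homotopies. The resulting $h$ is $\G$-close to $f$, as required.

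$(1)\Rightarrow(3)$. Apply Theorem \ref{extraction} to a cover of $V$ by open sets $W$ such that $\operatorname{diam}W<\varepsilon(y)$ for all $y\in W$.

$(2)\Rightarrow(1)$. Take $v\in E$ and $\ell\in E^*$ with $\|v\|=\|\ell\|=\ell(v)=1$. The map $f(x)=x+\frac12\max\{0,1-\|x\|\}v$ is a homeomorphism of $E$, being the identity plus a contraction. Let $h$ be a $C^k$ map with $\|h-f\|<1/8$. The $C^k$ function $u(x)=\ell(h(x)-x)$ satisfies $u(0)>3/8$, and $u<1/8$ outside the unit ball. Composing $u$ with a smooth function whose zero set is $(-\infty,1/4]$ gives a bump.

$(3)\Rightarrow(1)$. The set $\{0\}$ is a Z-set in $E$. Let $h:E\setminus\{0\}\to E$ be a $C^k$ diffeomorphism equal to the identity outside the unit ball. Then $h^{-1}-I$ has bounded support and does not vanish at $0$. Composing it with a suitable functional gives a bump.
\end{proof}

Eells and Elworthy \cite{EE} proved that every separable metrizable $C^\infty$ manifold modelled on $\ell_2$ is $C^\infty$ diffeomorphic to an open subset of $\ell_2$. Theorem \ref{alpha} with $\rho=\rho_\G$, and Theorem \ref{extraction}, therefore give the following.

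\begin{corollary}\label{manifolds}
Let $M$ and $N$ be separable metrizable $C^\infty$ manifolds modelled on $\ell_2$. For every homeomorphism $f:M\to N$ and every open cover $\G$ of $N$ there is a $C^\infty$ diffeomorphism of $M$ onto $N$ which is $\G$-close to $f$. Moreover, Theorem \ref{extraction} holds with $M$ in place of $V$ and $k=\infty$.
\end{corollary}

At the opposite extreme, the choice $\rho=0$ in Theorem \ref{alpha} classifies open sets without any assumption on bases.

\begin{corollary}
Let $E$ be an infinite-dimensional separable Banach space with a $C^k$ bump. Two open subsets of $E$ are $C^k$ diffeomorphic if and only if they are homotopy equivalent. In particular, every contractible open subset of $E$ is $C^k$ diffeomorphic to $E$.
\end{corollary}

We now return to critical points, that is, points where the derivative is not surjective.

\begin{corollary}
Let $E$ be an infinite-dimensional separable Banach space with a $C^k$ bump, and let $F$ be a Banach space.
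\begin{enumerate}
\item Let $f:V\to F$ be $C^k$ on an open set $V\subset E$, and suppose that its critical set $C_f$ is a Z-set in $V$. For every open $O$ with $C_f\subset O\subset V$ and every continuous $\varepsilon:V\to(0,\infty)$ there is a $C^k$ map $\varphi:V\to F$ without critical points such that $\varphi=f$ on $V\setminus O$ and $\|\varphi-f\|<\varepsilon$.
\item Let $T:E\to F$ be a bounded linear surjection, let $f:E\to F$ be continuous, and let $\G$ be an open cover of $F$. There is a $C^k$ diffeomorphism $h$ of $E$ onto an open subset of $E$ such that $Th$ is $\G$-close to $f$. In particular, $Th$ has no critical points.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Cover $V$ by open sets $W$ such that $\|f(y)-f(x)\|<\varepsilon(x)$ for all $x,y\in W$. Take $h$ from Theorem \ref{extraction} for $X=C_f$ and this cover, and put $\varphi=fh^{-1}$.

(2) By the Bartle--Graves theorem, $f=T\tilde f$ for a continuous $\tilde f:E\to E$. By the Kadec--Anderson theorem, $E$ is homeomorphic to its countable power; see \cite{BP} for both results. For a Banach space with this property, Henderson and Schori \cite{HS} proved that every continuous self-map is close to an open topological embedding, with respect to any prescribed open cover of the target. So there is an open embedding $\psi:E\to E$ such that $T\psi$ is $\G$-close to $f$. This property persists under sufficiently fine perturbations of $\psi$. Now apply Theorem \ref{main}(2) to $\psi:E\to\psi(E)$.
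\end{proof}

\begin{rem}
In $\ell_2$, the diffeomorphism in Theorem \ref{main}(2) can be made real-analytic by means of a recent preprint of Wang \cite[Corollary 1.4]{Wa}. It shows that every $C^1$ map on an open subset of a Hilbert space can be finely approximated, together with its derivative, by real-analytic maps.

Let $\tilde h$ be such an approximation of $h$. Put $\phi=\tilde hh^{-1}$ and $r(y)=\min\{1,\dist(y,E\setminus V)\}$. We can arrange that $\|D\phi-I\|\le1/2$ and $\|\phi(y)-y\|\le r(y)/4$ on $V$, so $\phi(V)\subset V$. For $z\in V$, all solutions of $\phi(y)=z$ lie in the closed ball with centre $z$ and radius $r(z)/3$, and $y\mapsto z+y-\phi(y)$ is a contraction of this ball into itself. Thus $\phi$ is a bijection of $V$, and $\tilde h$ is a real-analytic diffeomorphism of $U$ onto $V$.
\end{rem}

\begin{rem}
Smoothness entered the proofs only through partitions of unity and flows. If locally Lipschitz partitions of unity are used instead, the same arguments prove Theorems \ref{alpha} and \ref{extraction} in \emph{every} infinite-dimensional separable Banach space, with locally bi-Lipschitz homeomorphisms in place of diffeomorphisms. Separability, on the other hand, is needed to exhaust an open set by clusters. We make no claim about nonseparable spaces, where the extraction theorem of \cite{ADG} does apply.
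\end{rem}

\begin{thebibliography}{AHW}

\bibitem[AHW]{AHW} R. D. Anderson, D. W. Henderson and J. E. West, \emph{Negligible subsets of infinite-dimensional manifolds}, Compositio Math. 21 (1969), 143--150.

\bibitem[AC]{AC} D. Azagra and M. Cepedello Boiso, \emph{Uniform approximation of continuous mappings by smooth mappings with no critical points on Hilbert manifolds}, Duke Math. J. 124 (2004), 47--66.

\bibitem[AD]{AD} D. Azagra and T. Dobrowolski, \emph{Smooth negligibility of compact sets in infinite-dimensional Banach spaces, with applications}, Math. Ann. 312 (1998), 445--463.

\bibitem[ADG]{ADG} D. Azagra, T. Dobrowolski and M. Garc\'ia-Bravo, \emph{Smooth approximations without critical points of continuous mappings between Banach spaces, and diffeomorphic extractions of sets}, Adv. Math. 354 (2019), 106756.

\bibitem[Be]{Be} C. Bessaga, \emph{Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere}, Bull. Acad. Polon. Sci. 14 (1966), 27--31.

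\bibitem[BP]{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{Selected topics in infinite-dimensional topology}, PWN, Warsaw, 1975.

\bibitem[BF]{BF} R. Bonic and J. Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. 15 (1966), 877--898.

\bibitem[BH]{BH} D. Burghelea and D. Henderson, \emph{Smoothings and homeomorphisms for Hilbert manifolds}, Bull. Amer. Math. Soc. 76 (1970), 1261--1265.

\bibitem[BK]{BK} D. Burghelea and N. H. Kuiper, \emph{Hilbert manifolds}, Ann. of Math. 90 (1969), 379--417.

\bibitem[Co]{Co} E. H. Connell, \emph{Approximating stable homeomorphisms by piecewise linear ones}, Ann. of Math. 78 (1963), 326--338.

\bibitem[Do]{Do} T. Dobrowolski, \emph{Smooth and $\R$-analytic negligibility of subsets and extension of homeomorphisms in Banach spaces}, Studia Math. 65 (1979), 115--139.

\bibitem[EE]{EE} J. Eells and K. D. Elworthy, \emph{Open embeddings of certain Banach manifolds}, Ann. of Math. 91 (1970), 465--485.

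\bibitem[El]{El} K. D. Elworthy, \emph{Embeddings, isotopy and stability of Banach manifolds}, Compositio Math. 24 (1972), 175--226.

\bibitem[Fe]{Fe} S. Ferry, \emph{The homeomorphism group of a compact Hilbert cube manifold is an ANR}, Ann. of Math. 106 (1977), 101--119.

\bibitem[GB]{GB} M. Garc\'ia-Bravo, \emph{Extraction of critical points of smooth functions on Banach spaces}, J. Math. Anal. Appl. 482 (2020), 123535.

\bibitem[Ge]{Ge} R. Geoghegan (ed.), \emph{Open problems in infinite-dimensional topology}, Topology Proc. 4 (1979), 287--338.

\bibitem[HS]{HS} D. W. Henderson and R. Schori, \emph{Topological classification of infinite dimensional manifolds by homotopy type}, Bull. Amer. Math. Soc. 76 (1970), 121--124.

\bibitem[Kl]{Kl} V. L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. 78 (1955), 30--45.

\bibitem[Ku]{Ku} I. Kupka, \emph{Counterexample to the Morse--Sard theorem in the case of infinite-dimensional manifolds}, Proc. Amer. Math. Soc. 16 (1965), 954--957.

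\bibitem[Ma]{Ma} B. Mazur, \emph{Stable equivalence of differentiable manifolds}, Bull. Amer. Math. Soc. 67 (1961), 377--384.

\bibitem[Mo]{Mo} N. Moulis, \emph{Sur les vari\'et\'es hilbertiennes et les fonctions non d\'eg\'en\'er\'ees}, Indag. Math. 30 (1968), 497--511.

\bibitem[Re]{Re} P. Renz, \emph{Smooth extensions in infinite dimensional Banach spaces}, Trans. Amer. Math. Soc. 168 (1972), 121--132.

\bibitem[Wa]{Wa} Z. Wang, \emph{Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases}, preprint, arXiv:2611.12181.

\bibitem[We]{We} J. E. West, \emph{The diffeomorphic excision of closed local compacta from infinite-dimensional Hilbert manifolds}, Compositio Math. 21 (1969), 271--291.

\end{thebibliography}

\end{document}
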